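\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,hyperref,fullpage}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

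\title{Unique Pseudo-Expectations for\\ Crossed Products by Non-Normal Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\A,G,\alpha,\sigma)$ be a discrete twisted $C^*$-dynamical system and $H$ a subgroup of $G$. Zarikian proved that if $H$ is normal and $\A \rtimes_{\alpha,r}^\sigma H \subseteq \A \rtimes_{\alpha,r}^\sigma G$ is hereditarily essential, then this inclusion has a unique pseudo-expectation. We prove the same for subnormal subgroups, for commensurated subgroups, and for all subgroups of FC-hypercentral groups and of hyperbolic groups, with no condition on $\A$. In each case both properties are equivalent to a relative form of proper outerness. Some hypothesis on $H \leq G$ is necessary: we construct a finitely generated group $G \geq \bbF_2$ such that $C_r^*(\bbF_2) \subseteq C_r^*(G)$ is $C^*$-irreducible and has more than one conditional expectation. We also give a hereditarily essential inclusion of AF-algebras of index $4$ with infinitely many pseudo-expectations.
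\end{abstract}
\maketitle

\section{Introduction}

\subsection{Hereditarily Essential Inclusions and Pseudo-Expectations}

An inclusion $\D \subseteq \B$ of $C^*$-algebras is \emph{hereditarily essential} if each non-zero ideal of each intermediate $C^*$-algebra has non-zero intersection with $\D$. For a unital inclusion with $\D$ simple, this is R{\o}rdam's \emph{$C^*$-irreducibility} \cite{Rordam}. A \emph{pseudo-expectation}, in the sense of Pitts \cite{Pitts}, is a completely positive contraction from $\B$ into the injective envelope $I(\D)$ which fixes $\D$ pointwise. The two notions are linked as follows.

\begin{theorem}[{\cite[Theorem 3.5]{PZ}, \cite[Theorem 1.3.1]{Z24}}] \label{faithful}
An inclusion is hereditarily essential exactly when all of its pseudo-expectations are faithful.
\end{theorem}

\subsection{The Main Question}

Pitts and Zarikian asked whether a hereditarily essential inclusion has only one pseudo-expectation \cite[Section 7.1, Q6]{PZ}. Zarikian \cite{Z24} found counterexamples of the form $C_r^*(G) \subseteq C(X) \rtimes_r G$. His main positive theorem answers the next question affirmatively when $H$ is normal.

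\begin{question} \label{Q}
Let $(\A,G,\alpha,\sigma)$ be a discrete twisted $C^*$-dynamical system and $H \leq G$. If $\A \rtimes_{\alpha,r}^\sigma H \subseteq \A \rtimes_{\alpha,r}^\sigma G$ is hereditarily essential, is its pseudo-expectation unique?
\end{question}

Kwa\'{s}niewski and Meyer \cite{KM26}, continuing \cite{KM22}, have since extended Zarikian's theorem to all regular, topologically graded inclusions. (Regular means that the normalizers of $\D$ span a dense subspace of $\B$.) For non-normal $H$, the inclusions in Question \ref{Q} are in general not regular; compare \cite{BSP}. When $\A=\bbC$, $C^*$-irreducibility has been characterized by B\'{e}dos and Omland for normal subgroups \cite{BedosOmland}, and by Li and Scarparo for commensurated subgroups and trivial $\sigma$ \cite{LiScarparo}. Pseudo-expectations for some other dynamical inclusions are studied in \cite{Z26}.

\subsection{Main Results}

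A subgroup $K \leq L$ is \emph{commensurated} if $K \cap gKg^{-1}$ has finite index in $K$ for all $g \in L$. Call $H \leq G$ \emph{subcommensurated} if there is an increasing chain of subgroups $(H_\beta)_{\beta \leq \beta_0}$, indexed by ordinals, such that $H_0=H$, $H_{\beta_0}=G$, each $H_\beta$ is commensurated in $H_{\beta+1}$, and unions are taken at limit ordinals. Subnormal, ascendant, finite, and finite-index subgroups are examples. So is every subgroup of a virtually nilpotent group (Corollary \ref{FC}).

From now on $\A \rtimes K$ denotes the reduced twisted crossed product by a subgroup $K \leq G$, the canonical unitaries are written $\lambda_s$, and $\bbE_K$ is the canonical faithful conditional expectation onto $\A \rtimes K$. We put $\bbE=\bbE_{\{e\}}$. The twisted action extends to $I(\A)$. Say that $g \in G$ is \emph{$H$-inner} if there is a non-zero $c \in I(\A)\lambda_g \subseteq I(\A) \rtimes G$ such that
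\begin{itemize}
\item $c$ commutes with $\A$, and with $\lambda_h$ for every $h$ in the centralizer $C_H(g)$;
\item the finite partial sums of $\sum_{h \in H/C_H(g)} \lambda_hcc^*\lambda_h^*$ are bounded.
\end{itemize}
The terms of this sum are well defined, since $cc^*$ is central in $I(\A)$.

\begin{theorem*}[main positive result]
Let $(\A,G,\alpha,\sigma)$ be a discrete twisted $C^*$-dynamical system and $H \leq G$. Suppose that $H$ is subcommensurated, or that $G$ is hyperbolic. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\A \rtimes H \subseteq \A \rtimes G$ is hereditarily essential;
\item[(ii)] $\A \rtimes H \subseteq \A \rtimes G$ has a unique pseudo-expectation;
\item[(iii)] no element of $G \setminus H$ is $H$-inner.
\end{enumerate}
The implications \textup{(ii)} $\Rightarrow$ \textup{(i)} $\Rightarrow$ \textup{(iii)} hold for every pair $H \leq G$.
\end{theorem*}

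Since $\bbE_H$ is faithful, (ii) $\Rightarrow$ (i) is contained in Theorem \ref{faithful}. We prove (i) $\Rightarrow$ (iii) in Theorem \ref{necessary}, and (iii) $\Rightarrow$ (ii) in Theorems \ref{subcommensurated} and \ref{hyperbolic}.

For $H=\{e\}$, condition (iii) is proper outerness, the criterion of \cite[Theorem 3.5]{Z19}. For $\A=\bbC$, an element $g$ is $H$-inner when its class $g^H=\{hgh^{-1}: h \in H\}$ is finite and $\sigma(g,h)=\sigma(h,g)$ for all $h \in C_H(g)$. So (iii) is then a relative Kleppner condition, as in \cite{BedosOmland}. Centralizer-invariant implementing unitaries in injective envelopes also govern the simplicity criteria of Geffen and Ursu \cite{GeffenUrsu}.

Without a hypothesis on the pair $H \leq G$, the answer to Question \ref{Q} is negative, even for $\A=\bbC$ and trivial $\sigma$ (Theorem \ref{counterexample}).

\begin{theorem*}[main negative result]
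There is a torsion-free group $G$ on three generators, containing $\bbF_2$, such that $C_r^*(\bbF_2) \subseteq C_r^*(G)$ is $C^*$-irreducible and has more than one conditional expectation.
\end{theorem*}

One might hope to deduce the commensurated case from a theorem about inclusions spanned by finitely generated bimodules, as the normal case can be deduced from \cite{KM26}. Example \ref{index four} rules this out: uniqueness can fail for a hereditarily essential inclusion of finite index.

\section{Positive Results}

\subsection{Injective Envelopes of Twisted Crossed Products} \label{prelim}

We use the following facts about a unital $C^*$-algebra $\A$ \cite{H79,H82}. A u.c.p.\ (unital completely positive) map $I(\A) \to I(\A)$ fixing $\A$ is the identity (\emph{rigidity}). A u.c.p.\ map on $I(\A)$ which is completely isometric on $\A$ is completely isometric (\emph{essentiality}). The algebra $I(\A)$ is monotone complete, $\A' \cap I(\A)=Z(I(\A))$, and automorphisms of $\A$ extend uniquely to $I(\A)$. By rigidity and Theorem \ref{faithful}, the inclusion $\A \subseteq I(\A)$ is hereditarily essential. The annihilator in $I(\A)$ of an ideal $\J \lhd \A$ is $qI(\A)$ for a central projection $q$. We have $q=0$ exactly when $\J$ is essential, and then $I(\J)=I(\A)$.

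We also use that for $V \lhd K \leq G$, the algebra $\A \rtimes K$ is a reduced twisted crossed product of $\A \rtimes V$ by $K/V$, implemented by the unitaries $\lambda_s$ with $s$ in a transversal \cite{Bedos}.

It suffices to prove the main positive result for unital $\A$. Indeed, $\A \rtimes K$ is an essential ideal of $M(\A) \rtimes K$ for every $K \leq G$, so replacing $\A$ by $M(\A)$ changes neither the injective envelopes nor condition (iii). Condition (i) passes from $\A$ to $M(\A)$: if $\J$ is a non-zero ideal of an intermediate algebra $\cC$, then $\J \cap (\A \rtimes G) \supseteq \J\A$ is a non-zero ideal of $\cC \cap (\A \rtimes G)$. Condition (ii) passes from $M(\A)$ to $\A$: a pseudo-expectation on $\A \rtimes G$ extends to a completely positive contraction $\theta$ on $M(\A) \rtimes G$, and for $d \in M(\A) \rtimes H$ the element $\theta(d)-d$ annihilates $\A \rtimes H$, hence is zero.

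For the rest of Section 2, then, $\A$ is unital, and
\[
    \D=\A \rtimes H, \qquad \B=\A \rtimes G, \qquad \Gamma=\{u\lambda_h: u \in \A \text{ unitary}, ~ h \in H\}.
\]
We regard $\Gamma$ as a discrete group, acting by conjugation, and write $\dot\gamma=h$ for $\gamma=u\lambda_h$. Part (b) of the first lemma is Hamana's \cite[Theorem 3.4]{H85} in the untwisted case.

\begin{lemma} \label{Hamana}
\textup{(a)} Let $\W$ be a $C^*$-algebra containing $\A$ unitally, and $\chi:I(\D) \to \W$ a u.c.p.\ extension of $\bbE$. Then $\Lambda(z)=[\chi(\lambda_s^*z\lambda_t)]_{s,t \in H}$ defines an injective map on $I(\D)$.

\textup{(b)} There are inclusions of $C^*$-algebras $\D \subseteq I(\A) \rtimes H \subseteq I(\D)$.
\end{lemma}

\begin{proof}
(a) Represent $\W$ faithfully on a Hilbert space $\mathcal{H}$. Since $\chi(\lambda_s^*\lambda_t)=\delta_{s,t}$, the map $\Lambda$ is u.c.p.\ into $B(\ell^2(H) \otimes \mathcal{H})$. On $\D$ it is a faithful regular representation, so essentiality applies.

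(b) Take $\W=I(\A)$, and let $\phi:I(\A) \rtimes H \to I(\D)$ be a u.c.p.\ map fixing $\D$. By rigidity $\chi\phi$ fixes $I(\A)$, so it is an $I(\A)$-bimodule map and equals the canonical expectation. Hence $\Lambda\phi$ is a faithful representation. The Schwarz inequality gives
\[
    0 \leq \Lambda\big(\phi(b^*b)-\phi(b)^*\phi(b)\big) \leq \Lambda\phi(b^*b)-\Lambda\phi(b)^*\Lambda\phi(b)=0.
\]
By (a), $\phi$ is an injective $*$-homomorphism.
\end{proof}

\begin{lemma} \label{commutant}
Let $\R_s$ be the set of elements of $I(\A)\lambda_s$ which commute with $\A$. Each $c \in \R_s$ commutes with $I(\A)$, and $c^*c=cc^* \in Z(I(\A))$. The closed span $\R$ of the spaces $\R_s$, $s \in G$, is a $C^*$-algebra, on which $\bbE$ is a $Z(I(\A))$-valued trace.
\end{lemma}

\begin{proof}
Assume $\|c\| \leq 1$. Both $c^*c$ and $cc^*$ lie in $\A' \cap I(\A)=Z(I(\A))$. Rigidity, applied to $x \mapsto cxc^*+(1-cc^*)x$, shows that $cxc^*=cc^*x$ for all $x \in I(\A)$. Expanding, we find $(cx-xc)(cx-xc)^*=0$. Thus $c$ commutes with $I(\A)$, and so $(c^*c)^2=(cc^*)(c^*c)=(cc^*)^2$. By polarization, $c^*d=dc^*$ for $c,d \in \R_s$. Since $\R_s^*=\R_{s^{-1}}$, $\R_s\R_t \subseteq \R_{st}$, and $\bbE$ vanishes on $\R_s$ for $s \neq e$, the last assertion follows.
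\end{proof}

The next lemma lets us treat $g^H$ locally as if it were finite.

\begin{lemma} \label{wandering}
Let $\Gamma$ act on an abelian $AW^*$-algebra $Z$, let $g \in G$, and let $(f_s)_{s \in g^H}$ be non-zero positive elements of $Z$ with $\gamma \cdot f_s=f_{\dot\gamma s\dot\gamma^{-1}}$. Suppose that $s \mapsto \omega(f_s)$ belongs to $c_0(g^H)$ for every character $\omega$ of $Z$. Then there are $\varepsilon>0$, a finite set $F$ with $g \in F \subseteq g^H$, and a non-zero projection $p \in Z$ such that $f_g \geq \varepsilon p$ and
\[
    \gamma \cdot p=p \text{ if } \dot\gamma F\dot\gamma^{-1}=F, \qquad (\gamma \cdot p)p=0 \text{ otherwise}.
\]
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<\|f_g\|$ and let $p_s$ be the support projection of $(f_s-\varepsilon)_+$, so that $f_s \geq \varepsilon p_s$. Consider the finite sets $F \ni g$ with $p_F:=\prod_{s \in F}p_s \neq 0$. An infinite strictly increasing sequence of them would yield, by compactness, a character $\omega$ with $\omega(f_s) \geq \varepsilon$ for infinitely many $s$. So one of these sets $F$ is maximal. Put $p=p_F$, and note that $\gamma \cdot p=p_{\dot\gamma F\dot\gamma^{-1}}$ and $(\gamma \cdot p)p=p_{F \cup \dot\gamma F\dot\gamma^{-1}}$.
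\end{proof}

\subsection{Arbitrary Subgroups}

An $H$-inner element produces operators commuting with $\D$, but only after $\A$ has been enlarged to $I(\A)$. The work in the following proof lies in getting back to $\B$. Example \ref{index four} shows that this is not a formality.

\begin{theorem} \label{necessary}
Let $H \leq G$ be arbitrary. If $\D \subseteq \B$ is hereditarily essential, then no element of $G \setminus H$ is $H$-inner.
\end{theorem}

\begin{proof}
Suppose that $c$ witnesses the $H$-innerness of some $g \notin H$.

\emph{Step 1: localization.} Apply Lemma \ref{wandering} to $f_{hgh^{-1}}=\lambda_hcc^*\lambda_h^* \in Z(I(\A))$, obtaining $F$ and $p$. Let $H_1$ be the normalizer and $V$ the centralizer of the set $F$ in $H$, and let $G_1=\langle H_1,g \rangle$. Then $V \lhd G_1$ and $m=[H_1:V]$ is finite. The projection $p$ commutes with $\lambda_h$ for $h \in H_1$, while
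\begin{equation} \label{orthogonal}
    p\lambda_hp=0, \quad h \in H \setminus H_1.
\end{equation}
Put $\cP=\A \rtimes V$. By Lemma \ref{Hamana}(b), $I(\cP)$ is also the injective envelope of $I(\A) \rtimes V$. We may therefore form
\[
    \tilde\B=I(\cP) \rtimes (G_1/V) \supseteq I(\A) \rtimes G_1, \qquad \tilde\D=I(\cP) \rtimes (H_1/V) \supseteq I(\A) \rtimes H_1.
\]
Let $E_0:\tilde\B \to I(\cP)$ and $E_1:\tilde\B \to \tilde\D$ be the canonical faithful expectations. For $b \geq 0$, the formula $E_1(b)=\sum_{h \in H_1/V}E_0(b\lambda_h^*)\lambda_h$ and the Cauchy--Schwarz inequality give
\begin{equation} \label{index}
    \|E_1(b)\| \leq m\|E_0(b)\|.
\end{equation}
If $b \in \tilde\B$ commutes with $\cP$, then $\Av(b)=\frac{1}{m}\sum_{h \in H_1/V}\lambda_hb\lambda_h^*$ is well defined and commutes with $\A \rtimes H_1$.

Let $u=(pcc^*)^{-1/2}c$, the inverse being taken in $pZ(I(\A))$. By Lemma \ref{commutant}, $u^*u=uu^*=p$. Moreover $u$ commutes with $\A$ and with $\lambda_h$ for $h \in C_{H_1}(g)$. So it commutes with $\cP$, and hence with $I(\cP)$, by Lemma \ref{commutant} for the system $(\cP,G_1/V)$. The component of $\Av(u)$ in $I(\A)\lambda_g$ is a positive multiple of $u$, so $\Av(u) \neq 0$.

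Write $u=y\lambda_g$. The projections $yy^*=p$ and $y^*y=\lambda_gp\lambda_g^*$ are central and equivalent in $I(\A)$, hence equal. Also $p\lambda_g=y^*u$. It follows that $u$ and $pZ(I(\cP))$ are central in
\[
    \tilde\cC=I(\cP) \rtimes \langle gV \rangle.
\]
Let $\cC=\cP \rtimes \langle gV \rangle \subseteq \A \rtimes G_1$. Since $\cC \subseteq \tilde\cC \subseteq I(\cC)$ by Lemma \ref{Hamana}(b), every non-zero ideal of $\tilde\cC$ has non-zero intersection with $\cC$.

\emph{Step 2: use of the hypothesis.} For positive $t \in \tilde\B$ write $\her(t)=\overline{t\tilde\B t}$. We claim that if $t=ptp$ commutes with $\A \rtimes H_1$, then
\begin{equation} \label{local}
    \her(t) \cap (\A \rtimes G_1) \neq \{0\} \implies \her(t) \cap \tilde\D \neq \{0\}.
\end{equation}
Let $\K$ be the intersection on the left. It is a $C^*$-subalgebra of $\B$ and an $(\A \rtimes H_1)$-bimodule, and $k=pkp$ for $k \in \K$. Let $\J$ be the closed span of the spaces $\lambda_h\K\lambda_{h'}^*$, $h,h' \in H$. Computing in $I(\A) \rtimes G$ with \eqref{orthogonal}, we see that $\J$ is a $C^*$-algebra and that $p\J p \subseteq \K$. Now $\J$ is a non-zero ideal of the intermediate algebra $\D+\J$, so it contains some $0 \neq d \in \D$. There is $h \in H$ with $d\lambda_hp \neq 0$, for otherwise $d\J=\{0\}$. Then $p\lambda_h^*d^*d\lambda_hp$ is a non-zero element of $\K \cap p\D p$. By \eqref{orthogonal}, $p\D p \subseteq I(\A) \rtimes H_1$, and the claim follows.

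\emph{Step 3: the case where $gV$ has infinite order.} Here $E_0(u^n)=0$ for all $n \geq 1$. Hence $E_0(\varphi(u))=(\int_\bbT\varphi)\,p$ for $\varphi \in C(\bbT)$, where we use normalized Haar measure and the functional calculus of $p\tilde\cC$. Choose a non-zero $0 \leq \varphi \leq 1$ whose support has measure $\delta<m^{-2}$, and put $t=\Av(\varphi(u))$. As $\varphi(u) \leq mt$, the non-zero ideal $\overline{\varphi(u)\tilde\cC}$ of $\tilde\cC$ lies in $\her(t)$. This ideal has non-zero intersection with $\cC$, so \eqref{local} provides $0 \neq d \in \her(t) \cap \tilde\D$.

Let $\omega$ be a character of $Z(I(\cP))$. By Lemma \ref{commutant} for $(\cP,G_1/V)$, the state $\tau=\omega \circ E_0$ is a trace on a $C^*$-algebra containing every $\lambda_h\varphi(u)\lambda_h^*$, $h \in H_1$. Its dimension function $b \mapsto \lim_n\tau(b^{1/n})$ is subadditive, and is at most $\delta$ on each of these elements. Thus $\tau(t^{1/n}) \leq m\delta$ for all $n$. Since $\omega$ was arbitrary, \eqref{index} gives $\|E_1(t^{1/n})\| \leq m^2\delta<1$. But
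\[
    E_1(t^{1/n})d=E_1(t^{1/n}d) \to d,
\]
which forces $d=0$, a contradiction.

\emph{Step 4: the case where $gV$ has finite order $n$.} Now $u^n$ is a unitary of the abelian $AW^*$-algebra $pZ(I(\cP))$, and so it has an $n$th root $z$ there. Since $z$ is a norm limit of linear combinations of projections and $\Av(zz^*u) \neq 0$, there is a projection $r \in pZ(I(\cP))$ such that $v=rz^*u$ satisfies $\Av(v) \neq 0$. Note that $v$ is central in $\tilde\cC$ and $v^*v=v^n=r$.

We show that the ideal $\J_0=\{a \in \cP: av \in \cC\}$ is essential in $\cP$. Let $qI(\cP)$ be its annihilator, and suppose $q \neq 0$. Since $\cP \cap q(1-r)I(\cP) \subseteq \J_0$, we have $q(1-r)=0$. So $qv$ is a central unitary of finite order in $q\tilde\cC$. Hence there are a scalar $\zeta$ and a non-zero central projection $q' \leq q$ of $\tilde\cC$ with $q'v=\zeta q'$. Choose a non-zero positive $b \in \cC \cap q'\tilde\cC$. Comparing the components of degree $gV$ in $bv=\zeta b$ yields
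\[
    E_0(b)v=\zeta E_0(b\lambda_g^*)\lambda_g \in \cC.
\]
Thus $E_0(b)$ is a non-zero element of $\J_0 \cap qI(\cP)$, which is absurd.

Consequently $\J_1=\bigcap_{h \in H_1/V}\lambda_h\J_0\lambda_h^*$ is essential as well. Let $w \neq 0$ be the real or the imaginary part of $\Av(v)$. Then $w=pwp$ commutes with $\A \rtimes H_1$, and $\J_1w \subseteq \A \rtimes G_1$. Also $E_1(w)=0$, because no $H_1$-conjugate of $g$ lies in $H_1$. In particular $w_+ \neq 0$. Writing elements of $\J_1$ as $k$-fold products, we get $\J_1w^k \subseteq \A \rtimes G_1$ for all $k \geq 1$, and so
\[
    \J_1w_+ \subseteq \her(w_+) \cap (\A \rtimes G_1).
\]
The left side is non-zero, as $\J_1E_0(w_+) \neq \{0\}$. By \eqref{local} there is $0 \neq d \in \her(w_+) \cap \tilde\D$. Since $dw_-=0$, we have $E_1(dw_+d^*)=dE_1(w)d^*=0$. Hence $dw_+=0$, and so $d=0$. This contradiction completes the proof.
\end{proof}

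\subsection{Fourier Coefficients of a Pseudo-Expectation} \label{Fourier}

For the converse we encode a pseudo-expectation by an equivariant map, a method used for instance in \cite{KennedySchafhauser,Z26}. Let $\W=I_\Gamma(\A)$ be Hamana's $\Gamma$-injective envelope \cite{H85}. This is an injective $C^*$-algebra containing $\A$, with an action of $\Gamma$ extending the one on $\A$. Equivariant u.c.p.\ maps into $\W$ have equivariant u.c.p.\ extensions. An equivariant u.c.p.\ map on $\W$ is completely isometric as soon as it is so on $\A$.

Let $\cS$ be the set of u.c.p.\ maps $\rho:\W \to I(\A)$ fixing $\A$. By the last property, each $\rho \in \cS$ gives a complete isometry
\[
    \iota_\rho:\W \to \ell^\infty(\Gamma,I(\A)):x \mapsto \big(\rho(\gamma^{-1} \cdot x)\big)_{\gamma \in \Gamma}.
\]
By injectivity it has a u.c.p.\ left inverse $\kappa$. The Schwarz inequality for $\iota_\rho$ and $\kappa$ places $\iota_\rho(\W)$ in the multiplicative domain of $\kappa$, so that
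\begin{equation} \label{product}
    xx'=\kappa\big(\iota_\rho(x)\iota_\rho(x')\big), \quad x,x' \in \W.
\end{equation}
If $x$ commutes with $\A$, then $\iota_\rho(x)$ is central. Hence $\A' \cap \W=Z(\W)$.

Fix a pseudo-expectation $\theta:\B \to I(\D)$ and an equivariant u.c.p.\ extension $\chi:I(\D) \to \W$ of $\bbE$. Define
\[
    \Phi=\chi \circ \theta, \qquad x_s=\Phi(\lambda_s), \qquad f_s=x_s^*x_s, \qquad s \in G.
\]
Then $\Phi$ is an equivariant $\A$-bimodule map, $x_h=0$ for $h \in H \setminus \{e\}$, and $x_sa=\alpha_s(a)x_s$ for $a \in \A$. In particular $f_s \in Z(\W)$. For $\gamma \in \Gamma$ and $s \in G$ there is a unitary $v \in \A$ with
\begin{equation} \label{covariance}
    \gamma\lambda_s\gamma^*=v\lambda_{\dot\gamma s\dot\gamma^{-1}}, \qquad \gamma \cdot x_s=vx_{\dot\gamma s\dot\gamma^{-1}}, \qquad \gamma \cdot f_s=f_{\dot\gamma s\dot\gamma^{-1}}.
\end{equation}

\begin{lemma} \label{coefficients}
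\textup{(a)} If $x_s=0$ for all $s \neq e$, then $\theta=\bbE_H$.

\textup{(b)} If $K \leq G$ and $x_k=0$ for all $k \in K \setminus \{e\}$, then $\sum_{s \in F}f_s \leq 1$ for each finite subset $F$ of a coset $Kg$.

\textup{(c)} For finitely supported scalars $t_s \geq 0$, we have $\|\sum_st_sf_s\| \leq \|\sum_st_s\lambda_s\|_{C_r^*(G)}$.
\end{lemma}

\begin{proof}
(a) For $g \notin H$ and $s,t \in H$ we have $\chi(\lambda_s^*\theta(\lambda_g)\lambda_t) \in \A x_{s^{-1}gt}=\{0\}$. So $\theta(\lambda_g)=0$ by Lemma \ref{Hamana}(a).

(b) Let $T$ be the column $(\lambda_s)_{s \in F}$. Then $\Phi(T)\Phi(T)^* \leq \Phi(TT^*)$, which is the identity matrix. Hence $\sum_{s \in F}f_s=\Phi(T)^*\Phi(T) \leq 1$.

(c) Fix $\rho \in \cS$ and extend $\rho\Phi$ to a u.c.p.\ map $\Psi:I(\A) \rtimes G \to I(\A)$. By rigidity, $\Psi$ is an $I(\A)$-bimodule map. Therefore
\[
    \Big\|\sum_st_s\rho(x_s)^*\rho(x_s)\Big\|=\Big\|\Psi\Big(\sum_st_s\rho(x_s)^*\lambda_s\Big)\Big\| \leq \Big\|\sum_st_s\lambda_s\Big\|_{C_r^*(G)},
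\]
where the inequality comes from bounding the matrix entries in a regular representation by their norms. The right side is unchanged if every $s$ is conjugated by the same element of $H$. Now apply \eqref{product} and \eqref{covariance}.
\end{proof}

The coefficients $x_s$ lie in $\W$, whereas $H$-innerness is witnessed in $I(\A)$. We pass from one to the other by a center-valued version of the classical minimal-norm argument in Hilbert space.

\begin{theorem} \label{descent}
Suppose that $x_g \neq 0$ and that $s \mapsto \omega(f_s)$ belongs to $c_0(g^H)$ for every character $\omega$ of $Z(\W)$. Then $g$ is $H$-inner.
\end{theorem}

\begin{proof}
Lemma \ref{wandering} gives a finite set $F \ni g$ and pairwise orthogonal projections $p_{F'} \in Z(\W)$, indexed equivariantly by the $H$-conjugates $F'$ of $F$, with $x_gp_F \neq 0$. For $s \in g^H$ let $q_s=\sup_{F' \ni s}p_{F'}$. Then $\gamma \cdot q_s=q_{\dot\gamma s\dot\gamma^{-1}}$, $x_gq_g \neq 0$, and the finite partial sums of $\sum_sq_s$ are at most $|F|$.

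For $\rho \in \cS$ define
\[
    c_s(\rho)=\rho(x_sq_s)^*\lambda_s \in \R_s, \qquad \nu(\rho)=\sum_{s \in g^H}c_s(\rho)c_s(\rho)^*.
\]
The sum means the supremum in $Z=Z(I(\A))$ of its finite partial sums. These are at most $|F|$, because $c_s(\rho)c_s(\rho)^* \leq \rho(q_s)$. The group $\Gamma$ acts on $\cS$ by $(\gamma\rho)(x)=\gamma\rho(\gamma^{-1} \cdot x)\gamma^*$, and \eqref{covariance} gives
\begin{equation} \label{transport}
    c_{\dot\gamma s\dot\gamma^{-1}}(\gamma\rho)=\gamma c_s(\rho)\gamma^*, \qquad \nu(\gamma\rho)=\gamma\nu(\rho)\gamma^*.
\end{equation}
Since $\iota_\rho$ is isometric, \eqref{covariance} also gives
\begin{equation} \label{lower}
    \sup_{s \in g^H}\|c_s(\rho)\|=\|x_gq_g\|>0, \quad \rho \in \cS.
\end{equation}

Let $\nu_0=\inf_\rho\nu(\rho)$, a $\Gamma$-invariant element of $Z$. For $\delta>0$ let $\cS_\delta$ be the $\Gamma$-invariant set of all $\rho \in \cS$ with $\nu(\rho) \leq \nu_0+\delta$. We check that it is not empty. By the definition of $\nu_0$, every non-zero projection of $Z$ dominates a non-zero projection $z \in Z$ such that $z\nu(\rho) \leq \nu_0+\delta$ for some $\rho$. A maximal orthogonal family $(z_i)$ of such projections, with corresponding maps $\rho_i$, thus has supremum $1$. Then $I(\A)=\prod_iz_iI(\A)$, and the map $(z_i\rho_i)_i$ belongs to $\cS_\delta$.

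If $\rho,\rho' \in \cS_\delta$ and $d=c_s(\rho)-c_s(\rho')$, the parallelogram identity shows that
\[
    \nu_0+\tfrac14dd^* \leq \nu\big(\tfrac12(\rho+\rho')\big)+\tfrac14dd^* \leq \tfrac12\big(\nu(\rho)+\nu(\rho')\big) \leq \nu_0+\delta.
\]
So $\|d\| \leq 2\sqrt\delta$. Choose $\rho_n \in \cS_{1/n}$. Then $c_s(\rho_n)$ converges in norm, uniformly in $s$, to an element $c_s \in \R_s$ which does not depend on the choice. By \eqref{transport}, $\lambda_hc_g\lambda_h^*=c_{hgh^{-1}}$ for all $h \in H$, and then $c_g \neq 0$ by \eqref{lower}. The finite partial sums of $\sum_sc_sc_s^*$ are at most $|F|$. Thus $c_g$ witnesses that $g$ is $H$-inner.
\end{proof}

\subsection{Subcommensurated Subgroups}

In this section and the next we keep the notation of Section \ref{Fourier}.

\begin{theorem} \label{subcommensurated}
If $H$ is subcommensurated in $G$ and no element of $G \setminus H$ is $H$-inner, then $\bbE_H$ is the only pseudo-expectation for $\D \subseteq \B$.
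\end{theorem}

\begin{proof}
Let $(H_\beta)$ be a chain as in the definition. We prove by transfinite induction that $x_s=0$ for $s \in H_\beta \setminus \{e\}$. This holds for $\beta=0$ and passes to limit ordinals. Suppose it holds for $\beta$, and let $g \in H_{\beta+1} \setminus H$. The class $g^H$ lies in $H_\beta gH_\beta$, which is a finite union of right cosets of $H_\beta$. By Lemma \ref{coefficients}(b), $s \mapsto \omega(f_s)$ is summable on $g^H$ for every character $\omega$. So $x_g=0$ by Theorem \ref{descent}. This completes the induction, and Lemma \ref{coefficients}(a) gives $\theta=\bbE_H$.
\end{proof}

A group $G$ is \emph{FC-hypercentral} if it is exhausted by a continuous well-ordered chain of normal subgroups $(N_\beta)$ such that $N_0=\{e\}$ and each element of $N_{\beta+1}/N_\beta$ has finitely many conjugates in $G/N_\beta$. Virtually nilpotent groups are of this kind.

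\begin{corollary} \label{FC}
The main positive result applies to every subgroup $H$ of an FC-hypercentral group.
\end{corollary}

\begin{proof}
For $g \in N_{\beta+1}$, the elements of $HN_\beta$ which commute with $g$ modulo $N_\beta$ form a finite-index subgroup normalized by $g$. Hence $HN_\beta$ is commensurated in $HN_{\beta+1}$.
\end{proof}

\subsection{Subgroups of Hyperbolic Groups}

Let $G$ be hyperbolic, with compactification $\overline{G}=G \cup \partial G$. We recall some standard facts \cite{Bowditch,CDP,GH}.
\begin{itemize}
\item Each sequence of distinct elements has a subsequence $(s_n)$ for which there are $\xi,\eta \in \partial G$ with $s_n \to \xi$ uniformly on compact subsets of $\overline{G} \setminus \{\eta\}$.
\item Stabilizers of boundary points are virtually cyclic (possibly finite).
\item An element $b$ of infinite order fixes exactly two boundary points, $b^\pm=\lim_nb^{\pm n}$. Two such elements which share one fixed point share both.
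\item The stable length $\lim_n|s^n|/n$ is conjugation invariant. It is at least $|s|-2(s|s^{-1})-C$, where $(\cdot|\cdot)$ is the Gromov product at $e$ and $C$ is a constant.
\end{itemize}
Call a subset of $G$ \emph{sparse} if it meets every coset of every infinite cyclic subgroup in a finite set. Left and right cosets give the same notion.

\begin{lemma} \label{sparse}
\textup{(a)} The conjugacy class of an element $g$ of infinite order is sparse.

\textup{(b)} If $X$ is infinite and sparse, then $0$ is in the closed convex hull of $\{\lambda_s: s \in X\}$ in $C_r^*(G)$.
\end{lemma}

\begin{proof}
(a) Otherwise there are $a,b \in G$, with $b$ of infinite order, such that $ab^n$ is conjugate to $g$ for infinitely many $n>0$. We have $ab^n \to ab^+$ and $(ab^n)^{-1} \to b^-$. If $ab^+ \neq b^-$, the Gromov products of these two sequences are bounded. Then the stable length of $ab^n$ tends to infinity, which is impossible. If $ab^+=b^-$, then $aba^{-1}$ and $b$ have the same fixed points, so $a$ and all the $ab^n$ interchange $b^+$ and $b^-$. This too is impossible, since an element of infinite order has the same fixed points as its square.

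(b) Choose distinct $s_n \in X$ and $\xi,\eta$ as above. Let $\mathcal{E}=C(\overline{G}) \rtimes_r G$, and let $T \in \mathcal{E}^{**}$ be a weak$^*$ cluster point of $(\lambda_{s_n})$. If $\varphi,\psi \in C(\overline{G})$ vanish near $\xi$ and $\eta$ respectively, then $\varphi\lambda_{s_n}\psi=0$ for large $n$. Hence $(1-1_\xi)T(1-1_\eta)=0$, where $1_\xi$ denotes the indicator of a point. By sparseness, the sequences $(s_n\eta)$ and $(s_n^{-1}\xi)$ take each value only finitely often. So $\lambda_{s_n}1_\eta=1_{s_n\eta}\lambda_{s_n}$ and $1_\xi\lambda_{s_n}=\lambda_{s_n}1_{s_n^{-1}\xi}$ tend weak$^*$ to $0$. It follows that $T=0$. Thus $\lambda_{s_n} \to 0$ weakly, and Mazur's theorem applies.
\end{proof}

\begin{theorem} \label{hyperbolic}
If $G$ is hyperbolic and no element of $G \setminus H$ is $H$-inner, then $\bbE_H$ is the only pseudo-expectation for $\D \subseteq \B$.
\end{theorem}

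\begin{proof}
For a character $\omega$ of $Z(\W)$ and $\varepsilon>0$, let $X_{\omega,\varepsilon}=\{s \in G: \omega(f_s) \geq \varepsilon\}$. By Lemmas \ref{coefficients}(c) and \ref{sparse}(b), every sparse subset of $X_{\omega,\varepsilon}$ is finite. Lemma \ref{sparse}(a) and Theorem \ref{descent} now show that $x_g=0$ for all $g \notin H$ of infinite order. The same holds for $g \in H \setminus \{e\}$. Hence Lemma \ref{coefficients}(b) applies to every infinite cyclic subgroup. So each $X_{\omega,\varepsilon}$ is itself sparse, and therefore finite. A second use of Theorem \ref{descent} gives $x_g=0$ for all $g \notin H$. By Lemma \ref{coefficients}(a), $\theta=\bbE_H$.
\end{proof}

\section{Negative Results}

\subsection{A Counterexample Among Group $C^*$-Algebras}

Zarikian's counterexamples \cite[Theorem 3.1.1]{Z24} come from minimal actions with several invariant measures. We follow that plan, but we need an action on a group $C^*$-algebra which is induced by a group automorphism. Ours is built on the admissible sets of the squarefree flow \cite{Sarnak}.

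Call $R \subseteq \bbZ$ \emph{admissible} if it omits a residue class modulo $p^2$ for every prime $p$. Fix a set $S$ of positive integers such that both $S$ and its complement contain arbitrarily long intervals of positive integers. Consider the group with generators $a_i$, $i \in \bbZ$, and the following relations:
\begin{enumerate}
\item[(R1)] $a_i$ and $a_j$ commute if $|i-j| \in S$;
\item[(R2)] $\langle a_i: i \in R \rangle$ is solvable of derived length at most $|R|$, for each finite admissible $R$.
\end{enumerate}
Let $N$ be its largest torsion-free quotient. Let $\beta$ be the automorphism $a_i \mapsto a_{i+1}$ of $N$ and of $C_r^*(N)$, and let $\tau$ be the canonical trace. For $R \subseteq \bbZ$ put $N_R=\langle a_i: i \in R \rangle \leq N$. Subsets of admissible sets are admissible, so sending the other generators to $e$ defines a retraction $N \to N_R$. Sending every generator to $1 \in \bbZ$ shows that $a_0 \neq e$.

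\begin{lemma} \label{state}
There is a $\beta$-invariant state $\phi \neq \tau$ on $C_r^*(N)$.
\end{lemma}

\begin{proof}
For $\omega \in \prod_p\bbZ/p^2\bbZ$, the set $R(\omega)=\{i: i \not\equiv \omega_p \pmod{p^2} \text{ for all } p\}$ is admissible. Thus $N_{R(\omega)}$ is locally solvable, hence amenable, and its indicator function extends to a state of $C_r^*(N)$. Its value at a given group element is the indicator of an $F_\sigma$ set of parameters $\omega$. Let $\phi$ be the integral of these states against Haar measure. It is invariant because $R(\omega+1)=R(\omega)+1$, and $\phi(\lambda_{a_0}) \geq \prod_p(1-p^{-2})>0$.
\end{proof}

Say that two subsets of $\bbZ$ are \emph{linked} if every distance from a point of one to a point of the other lies in $S$. Say that they are \emph{separated} if no such distance lies in $S \cup \{0\}$. In either case they are disjoint.

\begin{lemma} \label{free}
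For each finite non-empty $U \subseteq \bbZ$ there is an integer $Q \geq 2$ with the following property. Let $n_0 \equiv 0$ and $n_{j,l} \equiv j \pmod Q$, for $1 \leq j<Q$ and $1 \leq l \leq m$. Suppose that the sets $U+n_{j,l}$ are pairwise linked, and that each is separated from $U+n_0$. Then for all $w_0,\dots,w_{Q-1} \in N_U \setminus \{e\}$, the elements
\[
    y_l=\prod_{j=1}^{Q-1}\beta^{n_{j,l}}(w_j), \quad 1 \leq l \leq m, \qquad v=\beta^{n_0}(w_0)
\]
satisfy $\|b^*\lambda_vb\| \leq 2/\sqrt{m}$, where $b=\frac1m\sum_l\lambda_{y_l}$.
\end{lemma}

\begin{proof}
Choose distinct primes $p_u$, $u \in U$, and let $Q=\prod_up_u^2$. By the Chinese remainder theorem, each admissible set is disjoint from $U+j+Q\bbZ$ for some $0 \leq j<Q$. So it is disjoint from one of the sets
\[
    W_0=U+n_0, \qquad W_j=\bigcup_l(U+n_{j,l}), \quad 1 \leq j<Q.
\]
Make the direct product $\Pi=\prod_{j \geq 1}N_{W_j}$ into a graph by joining distinct elements which agree in at least one coordinate. Let $L$ be the graph product of copies of $N_{W_0}$ over $\Pi$. That is, $L$ is their free product modulo the relations that copies at adjacent vertices commute. A graph product of torsion-free groups is torsion-free, and the groups at pairwise non-adjacent vertices generate their free product \cite{Green}. The group $\Pi$ acts on $L$ by left translation of the vertices, and $L \rtimes \Pi$ is torsion-free.

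Send $a_i$ to its copy at the vertex $e$ if $i \in W_0$, to its copy in the $j$th factor of $\Pi$ if $i \in W_j$ with $j \geq 1$, and to $e$ otherwise. This respects (R1), since $W_0$ is separated from the other $W_j$. To check (R2), let $R$ be finite and admissible. The images of its generators generate the same group as $K_0=N_{R \cap W_0}$ and $K=\prod_{j \geq 1}N_{R \cap W_j}$. These have derived lengths at most $|R \cap W_0|$ and $|R \setminus W_0|$. If $R \cap W_0=\emptyset$, we are done. Otherwise some factor of $K$ is trivial, so the elements of $K$ are pairwise adjacent. The group generated is then $(\bigoplus_KK_0) \rtimes K$, of derived length at most $|R|$. We obtain a homomorphism $\psi:N \to L \rtimes \Pi$.

The $y_l$ commute in $N$. If $(k_l) \in \bbZ^m$ is non-zero, then the $j$th coordinate $\prod_l\beta^{n_{j,l}}(w_j^{k_l})$ of $\psi(\prod_ly_l^{k_l})$ is non-trivial for every $j$, as one sees by retracting onto the groups $N_{U+n_{j,l}}$. Hence the $\psi(y_l)$ are a basis of a free abelian group $Y$, no two elements of which are adjacent. Together with $\psi(v)$ they generate $(\ast_Y\bbZ) \rtimes Y=Y \ast \bbZ$. It follows that $y_1,\dots,y_m,v$ are the standard generators of a copy of $\bbZ^m \ast \bbZ$ in $N$.

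We finish with the estimate of Powers \cite{Powers}, computed in $\ell^2(\bbZ^m \ast \bbZ)$. Let $q$ project onto the reduced words which do not begin with a non-trivial letter from $\bbZ^m$. Then $qbb^*q=q/m$ and $(1-q)\lambda_v(1-q)=0$. Thus $b^*\lambda_vb=b^*q\lambda_vb+b^*(1-q)\lambda_vqb$ has norm at most $2/\sqrt{m}$.
\end{proof}

\begin{lemma} \label{pure}
For each pure state $\rho$ of $C_r^*(N)$, the weak$^*$ closure of $\{\rho \circ \beta^n: n \in \bbZ\}$ contains $\tau$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $\varepsilon>0$, a finite set $U \subseteq \bbZ$, and a finite set $F \subseteq N_U \setminus \{e\}$ such that
\begin{equation} \label{away}
    \max_{w \in F}|\rho(\lambda_{\beta^n(w)})| \geq \varepsilon, \quad n \in \bbZ.
\end{equation}
Let $Q$ be as in Lemma \ref{free}, and let $(\pi,\xi)$ be the GNS representation of $\rho$. For each $1 \leq j<Q$, choose a sequence of integers $n \equiv j \pmod Q$ whose distance to $\bbZ \setminus S$ tends to infinity. After passing to a subsequence, there is $w_j \in F$ such that $\rho(\lambda_{\beta^n(w_j)})$ converges to a number $\mu_j \neq 0$. Along this sequence $U+n$ is eventually linked with any given finite set, so $\beta^n(w_j)$ eventually commutes with any given element of $N$. As $\pi$ is irreducible, $\pi(\lambda_{\beta^n(w_j)}) \to \mu_j1$ in the weak operator topology.

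Put $\mu=\prod_j\mu_j$, and fix $m$ with $7/\sqrt{m}<\varepsilon|\mu|^2$. We choose the $n_{j,l}$ from these sequences, recursively in $l$. Define $y_l$ as in Lemma \ref{free}, and let $\eta_l=\pi(\lambda_{y_l})\xi-\mu\xi$. As a function of $n_{1,l},\dots,n_{Q-1,l}$, the vector $\eta_l$ has iterated weak limit $0$. Taking these integers successively far enough out, we can therefore arrange that all the sets $U+n_{j,l}$ are pairwise linked and that $|\langle \eta_l,\eta_{l'} \rangle| \leq 1/m$ for $l'<l$. Since $\|\eta_l\| \leq 2$, the element $b=\frac1m\sum_l\lambda_{y_l}$ satisfies $\|\pi(b)\xi-\mu\xi\|^2 \leq 5/m$.

The long gaps in $S$ allow us to choose $n_0 \equiv 0 \pmod Q$ with $U+n_0$ separated from every $U+n_{j,l}$. For $w_0 \in F$ and $v=\beta^{n_0}(w_0)$, Lemma \ref{free} gives
\[
    |\mu|^2|\rho(\lambda_v)| \leq \|b^*\lambda_vb\|+2\|\pi(b)\xi-\mu\xi\| \leq \frac{2+2\sqrt5}{\sqrt{m}}<\varepsilon|\mu|^2.
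\]
This contradicts \eqref{away}.
\end{proof}

\begin{theorem} \label{counterexample}
Let $G=N \rtimes \bbF_2$, where the free generator $s$ acts by $\beta$ and the free generator $t$ acts trivially. Then $G$ is torsion-free and generated by $a_0,s,t$. The inclusion $C_r^*(\bbF_2) \subseteq C_r^*(G)$ is $C^*$-irreducible and has more than one conditional expectation.
\end{theorem}

\begin{proof}
The assertions about $G$ are clear. As in \cite{Z24}, an invariant state of $C_r^*(N)$ extends to a conditional expectation from $C_r^*(G)=C_r^*(N) \rtimes_r \bbF_2$ onto $C_r^*(\bbF_2)$; see \cite[Exercise 4.1.4]{BrownOzawa}. The states $\tau$ and $\phi$ give two different ones.

Let $b \in C_r^*(G)$ be positive and non-zero. We show that some positive linear combination of $\bbF_2$-conjugates of $b$ is invertible, which implies that all intermediate algebras are simple. The argument is of the kind used in \cite{AmrutamKalantar}.

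Let $a=\bbE_N(b)$, so that $\tau(a)>0$. The states of $C_r^*(N)$ vanishing on every $\beta^n(a)$ form a closed face. By Lemma \ref{pure} this face contains no pure state, so it is empty. By compactness, some finite sum of the $\beta^n(a)$ is invertible. We may thus assume that $a \geq 1$.

Approximate $b-a$ to within $1/4$ by a finite sum $\sum_{h \in F}b_h\lambda_h$, where $b_h \in C_r^*(N)$ and $F \subseteq \bbF_2 \setminus \{e\}$. For large $r$, each $s^rhs^{-r}$ with $h \in F$ begins and ends with a non-zero power of $s$. Put $k_i=s^{-r}t^is^r$. Powers' estimate \cite{Powers} gives $\|\frac1m\sum_{i=1}^m\lambda_{k_ihk_i^{-1}}\| \leq 2/\sqrt{m}$ for $h \in F$. The $k_i$ centralize $N$. Hence for large $m$, the element $\frac1m\sum_i\lambda_{k_i}b\lambda_{k_i}^*$ is within $1/2$ of $a$, and so is invertible.
\end{proof}

\subsection{A Counterexample of Finite Index}

The main positive result covers all subgroups of finite index. It does not extend to abstract inclusions of finite index in the sense of Watatani \cite{Watatani}. The construction below is in the spirit of the known automorphisms which are purely outer but not properly outer \cite[Example 2.14]{KM18}.

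\begin{example} \label{index four}
There is a unital hereditarily essential inclusion $\D \subseteq \B$ of AF-algebras which has a conditional expectation of index $4$ and infinitely many pseudo-expectations.
\end{example}

\begin{proof}
Let $Y=\{0,1,2,3\}^{\mathbb{N}}$. For finite words $v,w$ of equal length, let $e_{v,w}$ be the partial isometry on $\ell^2(Y)$ which replaces the prefix $w$ by $v$. Write $\ell(w)$ for the number of non-zero letters of $w$. The $e_{v,w}$ with $\ell(v)=\ell(w)$ span a dense subspace of an AF-algebra $\A \supseteq C(Y)$.

For each $k \geq 1$ choose unitaries $g_{k,1}=1$, $g_{k,2}$, $g_{k,3}$ in $M_2$ which are within $2^{-k}$ of $1$ and have no common eigenvector. If $i_1,i_2,\dots$ are the non-zero letters of a finite or infinite word $y$, put $U(y)=g_{1,i_1}g_{2,i_2}\cdots$. Then
\begin{equation} \label{tail}
    U(wy)=U(w)T, \qquad \|T-1\| \leq 2^{-\ell(w)},
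\end{equation}
where the unitary $T$ depends only on $y$ and $\ell(w)$. Let $W=\bigoplus_{y \in Y}U(y)$, acting on $\ell^2(Y) \otimes \bbC^2$, and let $\pi(a)=W(a \otimes 1)W^*$ for $a \in \A$. By \eqref{tail}, $\pi(e_{v,w})=e_{v,w} \otimes U(v)U(w)^*$. So $\D=\pi(\A)$ is contained in $\B=\A \otimes M_2$.

Extend $\pi$ to a u.c.p.\ map $\Psi:B(\ell^2(Y)) \to I(\D)$. Each state $\omega$ of $M_2$ gives a pseudo-expectation
\[
    \theta_\omega(b)=\Psi\big((\id \otimes \omega)(W^*bW)\big).
\]
By \eqref{tail}, $\theta_\omega(e_{w,w} \otimes U(w)xU(w)^*)$ is within $2^{1-\ell(w)}\|x\|$ of $\omega(x)\pi(e_{w,w})$. Hence distinct states give distinct maps. For the normalized trace we get
\[
    \theta_{\tr}(e_{v,w} \otimes x)=\tr\big(U(v)^*xU(w)\big)\pi(e_{v,w}).
\]
So $\theta_{\tr}$ is a conditional expectation. If $u_1,\dots,u_4 \in 1 \otimes M_2$ are the identity and the Pauli matrices, this formula shows that $b=\sum_iu_i\theta_{\tr}(u_i^*b)$ for all $b \in \B$. The index is therefore $\sum_iu_iu_i^*=4$.

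It remains to show that every pseudo-expectation $\theta$ is faithful. Suppose $\theta(b)=0$ with $b \geq 0$ non-zero. The sums $\sum_{|w|=n}\pi(e_{w,w})b\pi(e_{w,w})$ converge to the image of $b$ under the faithful diagonal expectation, so we may assume that $b \in C(Y,M_2)$. Choose a word $w$ with $x=b(w000\cdots) \neq 0$, and put $c_i=U(w)g_{\ell(w)+1,i}U(w)^*$ for $i=1,2,3$. The matrix $\sum_ic_i^*xc_i$ is invertible. Indeed, $\ker x$ has dimension at most one and $c_1=1$, so a non-zero null vector would be a common eigenvector of the $c_i$.

Let $w_i=w0^ni$ and $d_i=e_{w_i,w_1} \otimes c_i=\pi(e_{w_i,w_1})$. By the continuity of $b$,
\[
    \Big\|\sum_id_i^*bd_i-e_{w_1,w_1} \otimes \sum_ic_i^*xc_i\Big\| \to 0 \quad \text{as } n \to \infty.
\]
Both terms lie in the corner determined by $\pi(e_{w_1,w_1})$. So for large $n$, the element $\sum_id_i^*bd_i$ dominates a positive multiple of this projection. But $\theta(\sum_id_i^*bd_i)=0$, a contradiction.
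\end{proof}

\subsection{The Main Question Revisited}

We have not determined all pairs $H \leq G$ for which Question \ref{Q} has an affirmative answer for every twisted system. Condition (iii) cannot decide the matter in general, since it may be strictly weaker than (i). For instance, it holds for $C^*(\bbZ) \subseteq C^*(\bbZ_2 \wr \bbZ)$, yet the quotient map $\bbZ_2 \wr \bbZ \to \bbZ$ induces a non-faithful conditional expectation. Corollary \ref{FC} settles the virtually nilpotent groups, which suggests the following test case.

\begin{question}
Does Question \ref{Q} have an affirmative answer whenever $G$ is polycyclic?
\end{question}

\end{document}
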